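\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{[\![#1]\!]}
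\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\tc}{\mathtt c}
\newcommand{\td}{\mathtt d}

\begin{document}

\title[Reducibility on a Zoll manifold up to the critical order]{Reducibility of the Schr\"odinger equation on a Zoll manifold up to the critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the linear Schr\"odinger equation on a Zoll manifold, with a small pseudo-differential perturbation quasi-periodic in time, is reducible for most frequencies whenever the order of the perturbation is less than $1$. Earlier results required order at most $1/2$. The value $1$ cannot be raised: for every order larger than $1$ we construct a perturbation on the sphere which produces unbounded Sobolev norms for every coupling constant and almost every frequency vector.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

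We ask how unbounded a quasi-periodic perturbation of the Laplacian on a Zoll manifold can be before reducibility is lost. Let $(\mathtt M,g)$ be a compact Riemannian manifold of dimension $n\ge2$ whose geodesics are all closed with period $2\pi$, for instance the round sphere $\mathbb S^n$. Let $\Delta\geq0$ be its Laplace--Beltrami operator and let $\A_m$ be the space of pseudo-differential operators of order $m$. The equation is
\begin{equation}\label{LS}\tag{LS}
\ii\pa_tu=\Delta u+\eps W(\om t)u\,,\qquad \om\in\Omega:=[1/2,3/2]^d,
\end{equation}
where $W\in C^\infty(\T^d;\A_\delta)$ and each $W(\vphi)$ is symmetric.

The eigenvalues of $\Delta$ form clusters, which are the eigenspaces of an operator $K\in\sqrt\Delta+\A_{-1}$ (see Section \ref{sec:spec}). We equip $H^s=H^s(\mathtt M)$ with the norm $\|K^su\|_{L^2}$, and write $\|\cdot\|_{s\to s'}$ for the norm of $\mathcal L(H^s,H^{s'})$.

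Feola, Gr\'ebert and Nguyen \cite{FGN} proved that \eqref{LS} is reducible when $\delta\le1/2$. Our main result covers every $\delta<1$.

\begin{theorem}\label{thm:main}
Let $0<\delta<1$, $0<\beta<1$ and $s_*>0$. There are $\alpha,\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, there is a compact set $\Oc_\eps\subset\Omega$ with
\[
\meas(\Omega\setminus\Oc_\eps)\le C\eps^\alpha
\]
and the following property. For each $\om\in\Oc_\eps$ there exist a self-adjoint operator $Z$ commuting with $K$ and a family $\Psi(\vphi)$, $\vphi\in\T^d$, of unitary operators on $L^2$ such that, for all $|s|\le s_*$:
\begin{itemize}
\item $\|Z\|_{s\to s-\delta}\le C\eps^\beta$;
\item $\Psi^{\pm1}$ are strongly continuous in $\vphi$ on $H^s$, and
\[
\|\Psi(\vphi)^{\pm1}-\Id\|_{s\to s-\delta}\le C\eps^\beta,\qquad
\|\Psi(\vphi)^{\pm1}\|_{s\to s}\le1+C\eps^\beta;
\]
\item $u\in C(\R;H^s)$ solves \eqref{LS} if and only if $v(t)=\Psi(\om t)u(t)$ solves
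\[
\ii\pa_tv=(\Delta+Z)v\,.
\]
\end{itemize}
On the round sphere one can take $\alpha=1-\beta$, the operator $Z$ commutes with $\Delta$, and $\|Z\|_{s\to s-\delta}\le C\eps$.
\end{theorem}

\begin{corollary}\label{coro}
For $\om\in\Oc_\eps$ and $|s|\le s_*$, every solution of \eqref{LS} with $u(0)\in H^s$ is almost periodic with values in $H^s$, and
\[
(1-C\eps^\beta)\|u(0)\|_{H^s}\le\|u(t)\|_{H^s}\le(1+C\eps^\beta)\|u(0)\|_{H^s}\qquad\forall t\in\R\,.
\]
\end{corollary}

Both statements fail for every order above $1$.

\begin{theorem}\label{thm:sharp}
Let $\mathtt M=\mathbb S^n$, $n\ge2$, $d\ge2$ and $\delta>1$. There is a symmetric $W\in C^\infty(\T^d;\A_\delta)$, with classical symbol, having the following property. For every $\eps>0$ and every $\om\in\Omega$ with $\om_2/\om_1\notin\mathbb Q$, equation \eqref{LS} has a solution with $u(0)\in C^\infty(\mathbb S^n)$ and
\[
\sup_{t\ge0}\|u(t)\|_{H^s}=+\infty\qquad\text{for all }s>0\,.
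\]
\end{theorem}

We do not settle the endpoint $\delta=1$, nor the periodic case $d=1$ with $\delta\geq1$.

\begin{remark}
On the sphere the estimates of Theorem \ref{thm:main} have the same exponents as those of \cite{FGN}. For $\delta\le1/2$ the statement in \cite{FGN} also asserts that $Z$ is pseudo-differential and that, on any Zoll manifold, $Z$ commutes with $\Delta$, is $O(\eps)$, and $\alpha=1-\beta$. We do not claim these refinements. Our smaller $\alpha$ on a general Zoll manifold comes from the commutator $[T,Q_0]$ in Lemma \ref{lem:step}.
\end{remark}

The proof of Theorem \ref{thm:main} has three steps:
\begin{itemize}
\item \emph{regularization}, which makes the time-dependent part smoothing;
\item \emph{removal of the resonances inside the clusters}, by a rotation that is not close to the identity but commutes with $K$;
\item \emph{a KAM iteration}, which eliminates the smoothing part.
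\end{itemize}
The first and third steps follow the strategy of \cite{BBM,BBHM,BLM,FGN}. The second is what allows us to pass the order $1/2$.

\medskip

In one space dimension reducibility is known even for perturbations of maximal order \cite{BBM,FP,BFPT}. In higher dimension bounded potentials were treated on the torus in \cite{EK} and for the harmonic oscillator in \cite{GP}. On the sphere, \cite{FG} allows orders $\delta<1/2$ under a parity condition. To our knowledge the bound $\delta\le1/2$ of \cite{FGN} is the best available on Zoll manifolds, spheres included. For $\delta<2$, Bambusi, Gr\'ebert, Maspero and Robert \cite{BGMR} showed that Sobolev norms grow more slowly than any power of $t$. Theorem \ref{thm:sharp} shows that for $\delta>1$ this cannot be improved to a uniform bound by excluding a small set of frequencies. Unbounded orbits of linear equations were constructed in \cite{Bou,Del,Mas} for specially chosen frequencies; see \cite{LZ} for a recent account. In Theorem \ref{thm:sharp} a single perturbation works for almost all $\om$.

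\medskip
\noindent\textbf{Scheme of the proof.}
After regularization (Section \ref{sec:reg}) the eigenvalues $\mu_{k,j}(\om)$ of the $k$-th cluster may have Lipschitz constants of order $k^{2\delta-1}$. If $\delta>1/2$, the divisor $\om\cdot l+\mu_{k,j}-\mu_{k,j'}$ then need not be transversal in $\om$ when $|l|$ is small compared with $k$. The usual measure estimate breaks down at this point.

We do not exclude these resonances. In Section \ref{sec:res} we multiply each eigenvector by a phase $e^{\ii L_{k,j}\cdot\vphi}$, which moves them all to $l=0$, where the normal form absorbs them. This map is an isometry of every $H^s$ and costs only powers of $k$. Such rotations are classical for finite-dimensional systems \cite{MP,El,Kr}. Here they are performed once, in all clusters, with Lipschitz dependence on $\om$. They destroy the good Lipschitz bounds on the eigenvalues, so the KAM scheme of Section \ref{sec:kam} needs a different measure estimate (Lemma \ref{lem:div}). Section \ref{sec:proof} assembles the three steps.

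Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}. When $\delta>1$, a field coupled to the angular momentum acts adiabatically on high clusters. We choose it so that, during one period of $\vphi_1$, a certain state acquires the phase $e^{2\ii\vphi_2}$. This is the topological frequency conversion of the physics literature \cite{MRH,CMC}. We then show that a smoothing coupling transfers mass from a much lower cluster to that state, whatever $\om$ is. The argument evaluates a polynomial at $z=0$, as in Herman's method \cite{He} and in the Plancherel identity for the $SU(2)$ nonlinear Fourier transform (see \cite{AMT}).

\medskip
\noindent\textbf{Notation.}
We put $\N=\{0,1,\dots\}$ and $\jp k=k+2$. The operator norm on $L^2$ is $\|\cdot\|$. The symbol $\pa^r$ denotes any $\vphi$-derivative of order $r$, and $\dot A=\om\cdot\pa_\vphi A$. In Sections \ref{sec:set}--\ref{sec:proof} constants do not depend on $\eps$, $\om$, $\vphi$ or the Fourier and cluster indices, and $\eps$ is assumed small.

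\section{Functional setting}\label{sec:set}

\subsection{Spectral decomposition}\label{sec:spec}
By Colin de Verdi\`ere's theorem \cite{CdV} (see also \cite{BGMR,FGN}) there is a self-adjoint classical operator $K\in\sqrt\Delta+\A_{-1}$, commuting with $\Delta$, with $\spec K\subset\N+\lambda$ for some $\lambda>0$. Put $\lambda_k=k+\lambda$ and $E_k=\ker(K-\lambda_k)$. Then
\[
\Delta=K^2+Q_0\,,\quad Q_0\in\A_0\,,\qquad d_k:=\dim E_k\le C\jp k^{n-1}.
\]
An operator $A$ commuting with $K$ is called \emph{block-diagonal}, and $A_k$ is its restriction to $E_k$. Merging finitely many of the first $E_k$ changes $K$ by a smoothing operator. We may therefore assume
\begin{equation}\label{sep}
\operatorname{dist}(\spec\Delta_k,\spec\Delta_{k'})\ge c\,(\jp k+\jp{k'})\qquad(k\ne k')\,.
\end{equation}
On $\mathbb S^n$ we take $K=(\Delta+(n-1)^2/4)^{1/2}$. Then $Q_0$ is a scalar and \eqref{sep} holds.

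\subsection{Parameters and Lipschitz norms}
We set
\[
\rho=\eps^\beta,\qquad\gamma=\eps^\alpha,
\]
where $\alpha\in(0,1)$ will be given by Theorem \ref{thm:reg}. The following exponents depend only on $n,d,\beta,s_*$:
\begin{equation}\label{const}
\begin{gathered}
\tau=d+2n+3,\quad \ta=(n+1)(\tau+1)+\beta^{-1},\quad \tb=\ta+2n+d+4+\beta^{-1},\\
\tc=\tb+n+4,\quad\sigma=\ta+2\tau+2,\quad\td=2\sigma+n+\tc,\\
s_0=\max(\tc^2\sigma,s_*+4),\quad s_1=s_0+\td+2,\quad q=\lceil s_1\rceil+d+3,\\
p=\lceil(n+2)q+2\tb+5\rceil.
\end{gathered}
\end{equation}
The Diophantine set
\[
\Oc_0=\{\om\in\Omega:\ |\om\cdot l|\ge\gamma|l|^{-\tau}\ \ \forall l\in\Z^d\setminus\{0\}\}
\]
satisfies $\meas(\Omega\setminus\Oc_0)\le C\gamma$. For a function $f$ of $\om$ in a compact subset of $\Omega$, with values in a seminormed space, we write $\|f\|^\gamma=\sup\|f\|+\gamma\Lip f$. Eigenvalues of Hermitian matrices are listed increasingly unless they are given by a formula. By Weyl's inequality their Lipschitz constants are at most that of the matrix.

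\begin{lemma}\label{lem:meas}
(i) Let $l\in\Z^d\setminus\{0\}$ and let $f$ be a real function on a compact subset of $\Omega$ with $\Lip f\le|l|/2$. Then $\meas\{|\om\cdot l+f(\om)|\le\eta\}\le C\eta$.

(ii) Let $k\ne k'$. Let $x$ and $x'$ be within $C\rho\jp k$ of $\spec\Delta_k$ and within $C\rho\jp{k'}$ of $\spec\Delta_{k'}$, respectively. If $|\om\cdot l+x-x'|\le3\gamma$, then $|l|\ge c_1(\jp k+\jp{k'})$.
\end{lemma}

\begin{proof}
On lines parallel to $l$ the difference quotients of $\om\cdot l+f$ are at least $1/2$. This gives (i) by Fubini's theorem. Item (ii) follows from \eqref{sep}.
\end{proof}

\subsection{Pseudo-differential operators}
We take for $\A_m$ the Fr\'echet space $\Psi^m_{1,0}(\mathtt M)$, which contains the classical operators of order $m$. We use the following standard facts \cite{Ho,BGMR}.
\begin{itemize}
\item $K^m\in\A_m$, and $\A_m$ embeds continuously in $\mathcal L(H^s,H^{s-m})$.
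\item The product $\A_m\times\A_{m'}\to\A_{m+m'}$ and the commutator $\A_m\times\A_{m'}\to\A_{m+m'-1}$ are continuous.
\item (Egorov) The map $A\mapsto e^{\ii\theta K}Ae^{-\ii\theta K}$ is continuous on $\A_m$, uniformly in $\theta$, and its value depends continuously on $\theta$.
\end{itemize}
Consider families of operators depending on $(\vphi,\om)\in\T^d\times\Oc_0$. We write $A\in\A_m(e)$ if $\|A\|^\gamma\le Ce$ for each seminorm of $C^\infty(\T^d;\A_m)$, with $C$ depending on the seminorm. We write $R\in\Rc_p(e)$ if, for $a,b,r\in\N$ and uniformly in $\vphi$,
\begin{align*}
\sup\nolimits_\om\|K^a(\pa^rR)K^b\|&\le Ce&&\text{when }a+b+r\le p\,,\\
\gamma\Lip\big(K^a(\pa^rR)K^b\big)&\le Ce&&\text{when }a+b+r\le p-1\,.
\end{align*}
Derivatives are taken in the strong sense. Note that $\A_{-p}(e)\subset\Rc_p(e)$.

\subsection{Conjugation rules}
If $U(\vphi)$ is unitary, the substitution $v=U(\om t)u$ turns $\ii\pa_tu=H(\om t)u$ into the equation with Hamiltonian
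\[
U_*H=UHU^{-1}+\ii\dot UU^{-1}.
\]
For self-adjoint $X$ let $\Ad_\theta B=e^{\ii\theta X}Be^{-\ii\theta X}$. Duhamel's formula gives
\begin{equation}\label{conj}
(e^{\ii X})_*(D+P)=D+\int_0^1\Ad_\theta\big(\ii[X,D]-\dot X\big)\,d\theta+\Ad_1P\,.
\end{equation}

\subsection{Linear operators and matrices}
For $\xi=(l,k,k')\in\Z^d\times\N^2$ put $\jp\xi=\max(|l|,\jp k,\jp{k'})$. Then $\jp\xi\ge2$ and $\sum_\xi\jp\xi^{-d-3}<\infty$. Let $\mathcal T$ be the set of triples that are not of the form $(0,k,k)$.

Denote by $A_\xi:E_{k'}\to E_k$ the $l$-th Fourier coefficient of the block $A_{kk'}(\vphi)$. For $s\ge0$ define
\[
\nm A_s=\sum_\xi\jp\xi^s\|A_\xi\|^\gamma.
\]
Since $\jp{(l+l',k,k'')}\le\jp{(l,k,k')}+\jp{(l',k',k'')}$, we have
\begin{equation}\label{tame}
\nm{AB}_s\le2^s\big(\nm A_s\nm B_0+\nm A_0\nm B_s\big).
\end{equation}
Summing the Lie series, we deduce for $|\theta|\le1$ and $\nm X_0\le1$ that
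\begin{equation}\label{lie}
\nm{\Ad_\theta B-B}_s\le C_s\big(\nm X_s\nm B_0+\nm X_0\nm B_s\big).
\end{equation}
Summing over the blocks also gives
\begin{equation}\label{act}
\|A(\vphi)\|_{s\to s}+\|\dot A(\vphi)\|_{s\to s}\le C_s\nm A_{|s|+1}\qquad(s\in\R).
\end{equation}

\section{Regularization procedure}\label{sec:reg}

The next result is essentially \cite[Theorem 3.1]{FGN}, which rests on \cite{We,BGMR} and already holds for $\delta<1$. We give a proof because we need the dependence on $\gamma$.

\begin{theorem}\label{thm:reg}
Let $J$ be the least integer with $\delta-J(1-\delta)\le-p$. Put $\alpha=(1-\beta)/(J+1)$ in general, and $\alpha=1-\beta$ on the round sphere. For $\om\in\Oc_0$ there is a unitary family $\Phi(\vphi)$ such that
\[
\Phi_*(\Delta+\eps W)=\Delta+Z^0+R^0,\qquad Z^0\in\A_\delta(\gamma\rho),\quad R^0\in\Rc_p(\gamma\rho).
\]
Both $Z^0$ and $R^0$ are symmetric, and $Z^0$ is block-diagonal and independent of $\vphi$. For every $s$,
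\begin{equation}\label{Phi}
\|\Phi^{\pm1}\|_{s\to s}\le1+C_s\rho\,,\qquad\|\Phi^{\pm1}-\Id\|_{s\to s-\delta}\le C_s\rho\,.
\end{equation}
\end{theorem}

\subsection{Averaging and time elimination}

\begin{lemma}\label{lem:step}
Let $m\le\delta$ and $e\le\gamma$. Let $H=\Delta+Z+A+R$ with symmetric $Z\in\A_\delta(e)$, $A\in\A_m(e)$ and $R\in\Rc_p(e)$, where $Z$ is block-diagonal and independent of $\vphi$. There is $X$ as in Lemma \ref{lem:flow}, with $x=e/\gamma$, such that $(e^{\ii X})_*H$ has the same form with $(m,e)$ replaced by $(m+\delta-1,e')$. Here $e'=e/\gamma$ in general and $e'=e$ on the round sphere.
\end{lemma}

\begin{proof}
The map $\theta\mapsto e^{\ii\theta K}Ae^{-\ii\theta K}$ is $2\pi$-periodic. Its mean $\bar A\in\A_m(e)$ is block-diagonal. Put $\tilde A=A-\bar A$ and
\[
Y=\frac1{2\pi}\int_0^{2\pi}\theta\,e^{\ii\theta K}\tilde Ae^{-\ii\theta K}d\theta\,,\qquad
S=\tfrac14(YK^{-1}+K^{-1}Y)\in\A_{m-1}(e).
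\]
An integration by parts gives $\ii[K,Y]=\tilde A$. Hence
\[
\ii[K^2,S]-\tilde A=\tfrac14\big[[K,\tilde A],K^{-1}\big]\in\A_{m-1}(e).
\]
Let $Z'$ be the mean of $\bar A$ over $\T^d$, and let $T=\sum_{l\ne0}(\ii\om\cdot l)^{-1}\bar A(l)e^{\ii l\cdot\vphi}$. This operator is block-diagonal and $\dot T=\bar A-Z'$. On $\Oc_0$ we have $\|(\om\cdot l)^{-1}\|^\gamma\le C\gamma^{-1}|l|^{2\tau+1}$, so $T\in\A_m(e/\gamma)$.

For $X=S+T$ we obtain $B:=\ii[X,\Delta]-\dot X=Z'-A+B'$, with
\[
B'=(\tilde A-\ii[K^2,S])+\ii[S,Q_0]-\dot S+\ii[T,Q_0]\in\A_{m-1}(e').
\]
Only the last term has size $e/\gamma$, and it vanishes on the sphere. By \eqref{conj},
\[
(e^{\ii X})_*H=\Delta+(Z+Z')+B'+\int_0^1(\Ad_\theta B-B)\,d\theta+(\Ad_1-\Id)(Z+A)+\Ad_1R\,.
\]
By Lemma \ref{lem:flow} the last four terms belong to $\A_{m+\delta-1}(e')+\Rc_p(e')$. All the operators constructed are symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}
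Start from $Z=R=0$, $A=\eps W$, $m=\delta$, $e=\eps$, and apply Lemma \ref{lem:step} $J$ times. By the choice of $\alpha$, the final size is $\gamma\rho$, and $e/\gamma\le\rho$ at every step. The last $A$ has order at most $-p$ and is included in $R^0$. The map $\Phi$ is the product of the $J$ exponentials, and \eqref{Phi} follows from Lemma \ref{lem:flow}(i). \qed

\section{Removal of the resonances inside the clusters}\label{sec:res}

Let $\mu_{k,j}(\om)$, $1\le j\le d_k$, be the eigenvalues of $\Delta_k+Z^0_k$. By Theorem \ref{thm:reg} there is $C_0$ such that
\begin{equation}\label{bk}
\|Z^0_k\|\le\gamma b_k\,,\qquad\Lip Z_k^0\le b_k\,,\qquad b_k:=C_0\rho\jp k^\delta.
\end{equation}

\begin{proposition}\label{prop:rot}
There is a compact set $\Oc_2\subset\Oc_0$ with $\meas(\Oc_0\setminus\Oc_2)\le C\gamma$ and, for $\om\in\Oc_2$, a block-diagonal unitary family $G(\vphi)$ such that
\[
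G_*(\Delta+Z^0+R^0)=D+R\,.
\]
The operator $D$ is block-diagonal and independent of $\vphi$, and:
\begin{itemize}
\item[(a)] $\|G^{\pm1}-\Id\|_{s\to s-\delta}\le C\rho$ for all $s$.
\item[(b)] $\Lip D_k\le C\rho\jp k^{\tc}$ and $\|D_k-\Delta_k\|\le C\rho\jp k^\delta$. On the sphere $\|D_k-\Delta_k\|\le C\eps\jp k^\delta$.
\item[(c)] The eigenvalues of $D_k$ are $\tilde\mu_{k,j}=\mu_{k,j}-\om\cdot L_{k,j}(\om)$, with $L_{k,j}\in\Z^d$ and $|L_{k,j}|\le\jp k^{n+1}$. They satisfy
\[
|\om\cdot l+\tilde\mu_{k,j}-\tilde\mu_{k',j'}|\ge4\gamma\jp\xi^{-\sigma}\qquad\text{for all }\xi=(l,k,k')\in\mathcal T\text{ and all }j,j'.
\]
\item[(d)] $\nm R_{s_1}\le C\gamma\rho$.
\end{itemize}
\end{proposition}

\subsection{Transversal divisors}
Put $M_k=4b_k$. Let $\Oc_1$ be the set of $\om\in\Oc_0$ such that
\begin{equation}\label{O1}
|\om\cdot l+\mu_{k,j}-\mu_{k',j'}|\ge\gamma\jp\xi^{-\tau}\qquad\text{whenever $k\ne k'$, or $k=k'$ and $|l|>M_k$}.
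\end{equation}
If $k=k'$ and $|l|>M_k$, then $\Lip(\mu_{k,j}-\mu_{k',j'})\le|l|/2$. If $k\ne k'$ and the inequality fails for some $\om$, then $|l|\ge c_1(\jp k+\jp{k'})$ by Lemma \ref{lem:meas}(ii), and the same Lipschitz bound holds. So Lemma \ref{lem:meas}(i) gives
\[
\meas(\Oc_0\setminus\Oc_1)\le C\gamma\sum_\xi\jp\xi^{2n-\tau}\le C\gamma\,.
\]

Call $k$ \emph{active} if $M_k\ge1$. If $k$ is not active we put $L_{k,j}=0$ and $G_k=\Id$. If $k$ is active then $\jp k^{\delta}\ge(4C_0\rho)^{-1}$, so $h:=\jp k$ is as large as we wish when $\eps$ is small. In particular
\begin{equation}\label{active}
\rho\ge h^{-1},\qquad\gamma\ge\eps\ge h^{-1/\beta},\qquad M_k\le h\,,\qquad d_k\le h^n.
\end{equation}

\subsection{The resonance graph}
Fix an active $k$ and write $\mu_j=\mu_{k,j}$. Consider the functions
\[
f_{jj'l}(\om)=\om\cdot l+\mu_j(\om)-\mu_{j'}(\om)\,,\qquad|l|\le M_k\,.
\]
There are at most $h^{2n+d+1}$ of them, and their Lipschitz constants are at most $2h$.

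For fixed $\om$, the proportion of $\eta\in[h^{-\ta},2h^{-\ta}]$ lying within $h^{-\tb}$ of some $|f_{jj'l}(\om)|$ is at most $2h^{2n+d+1+\ta-\tb}\le\gamma h^{-2}$. By Fubini's theorem we can choose $\eta=\eta_k$ in this interval, independent of $\om$, such that
\begin{equation}\label{gap}
\big||f_{jj'l}(\om)|-\eta\big|\ge h^{-\tb}\qquad\text{for all }j,j'\text{ and }|l|\le M_k
\end{equation}
outside a set of $\om$ of measure at most $\gamma h^{-2}$. Let $\Oc_2$ be the set of $\om\in\Oc_1$ satisfying \eqref{gap} for every active $k$. Then $\meas(\Oc_0\setminus\Oc_2)\le C\gamma$.

Call $(j,j',l)$ \emph{resonant} at $\om$ if $|l|\le M_k$ and $|f_{jj'l}(\om)|\le\eta$. In that case $(j',j,-l)$ is resonant too, and we join $j$ to $j'$ by an edge. The least index of a connected component of this graph is its \emph{root}.

\begin{lemma}\label{lem:L}
For $\om\in\Oc_2$ there are unique vectors $L_j=L_j(\om)\in\Z^d$, vanishing at the roots, such that
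\begin{equation}\label{cocycle}
L_{j'}-L_j=l\qquad\text{for every resonant }(j,j',l)\,.
\end{equation}
If $j_0$ is the root of the component of $j$, then
\begin{equation}\label{Lbound}
|L_j|\le h^{n+1},\qquad|\mu_j-\om\cdot L_j-\mu_{j_0}|\le d_k\eta\le\eps\,.
\end{equation}
Moreover $L_j(\om)=L_j(\om')$ if $\om,\om'\in\Oc_2$ and $|\om-\om'|\le h^{-\tb-2}$.
\end{lemma}

\begin{proof}
Uniqueness is clear. Choose a spanning tree in each component and one resonant triple for each of its edges. Define $L_j$ by imposing \eqref{cocycle} for these triples. Summing along paths of length less than $d_k$ gives \eqref{Lbound}.

Let now $(j,j',l)$ be any resonant triple, and put $l^*=l+L_j-L_{j'}$. Then $|l^*|\le3h^{n+1}$. By \eqref{Lbound}, \eqref{active} and the definition of $\ta$,
\[
|\om\cdot l^*|\le3d_k\eta\le6h^{n-\ta}<\gamma\,(3h^{n+1})^{-\tau}.
\]
Since $\om\in\Oc_0$, this forces $l^*=0$.

Finally, if $|\om-\om'|\le h^{-\tb-2}$, each $f_{jj'l}$ changes by less than $h^{-\tb}$. By \eqref{gap} the resonant triples at $\om$ and $\om'$ are the same.
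\end{proof}

Applying \eqref{cocycle} with $l=0$ gives
\begin{equation}\label{close}
|\mu_j-\mu_{j'}|\le\eta\ \Longrightarrow\ L_j=L_{j'}\,.
\end{equation}
Let $(u_j)$ be an orthonormal eigenbasis of $\Delta_k+Z^0_k$. For $F:\Z^d\to\mathbb C$ define the operator $F(L)$ on $E_k$ by $F(L)u_j=F(L_j)u_j$. By \eqref{close} it does not depend on the choice of basis.

\begin{lemma}\label{lem:FL}
Let $\|F\|_\infty=\max_{|l|\le h^{n+1}}|F(l)|$. Then $\Lip F(L)\le2h^{\tb+2}\|F\|_\infty$ on $\Oc_2$.
\end{lemma}

\begin{proof}
The bound is trivial when $|\om-\om'|>h^{-\tb-2}$. Otherwise the vectors $L_j$ are the same at $\om$ and $\om'$. Let $(u_j)$ and $(u'_j)$ be eigenbases at $\om$ and $\om'$. In these bases the entries of $F(L)(\om)-F(L)(\om')$ are
\[
\big(F(L_j)-F(L_{j'})\big)\,(u'_{j'},u_j)\,.
\]
If $L_j\ne L_{j'}$, then \eqref{close} and \eqref{bk} give $|\mu_j(\om)-\mu_{j'}(\om')|\ge\eta/2$. On the other hand
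\[
\big(\mu_j(\om)-\mu_{j'}(\om')\big)(u'_{j'},u_j)=\big((Z^0_k(\om)-Z_k^0(\om'))u'_{j'},u_j\big).
\]
Thus $|(u'_{j'},u_j)|\le2b_kh^{\ta}|\om-\om'|$, and every entry is at most $h^{\ta+1}\|F\|_\infty|\om-\om'|$. The operator norm is at most $d_k$ times this.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rot}}
For active $k$ put $G_k(\vphi)=e^{\ii L\cdot\vphi}$. It commutes with $\Delta_k+Z^0_k$, so
\[
D_k=\Delta_k+Z^0_k-\om\cdot L\,,\qquad R=GR^0G^{-1}.
\]

(a) We have $G_k\ne\Id$ only if $\jp k^{-\delta}\le4C_0\rho$.

(b) For $k$ not active this is \eqref{bk}. For active $k$, Lemma \ref{lem:FL} and \eqref{active} give $\Lip D_k\le Ch^{\tb+n+3}\le C\rho h^{\tc}$. By \eqref{Lbound},
\[
|\om\cdot L_j|\le\operatorname{diam}(\spec\Delta_k)+2\gamma b_k+\eps\,.
\]
The diameter is at most $2\|Q_0\|\le CM_k$. On the sphere it is zero, and $\gamma\rho=\eps$.

(c) Put $l'=l-L_{k,j}+L_{k',j'}$. The divisor equals $\om\cdot l'+\mu_{k,j}-\mu_{k',j'}$, and $\jp{(l',k,k')}\le3\jp\xi^{n+1}\le\jp\xi^{n+3}$.

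If $k\ne k'$, or if $k=k'$ and $|l'|>M_k$, then \eqref{O1} bounds its modulus below by $\gamma\jp\xi^{-(n+3)\tau}$. In the remaining case $k=k'$, $|l'|\le M_k$ and $l\ne0$. Then $k$ is active, for otherwise $l'=l$ and $|l|\le M_k<1$. The triple $(j,j',l')$ is not resonant, since \eqref{cocycle} would give $l=0$. So the modulus of the divisor exceeds $\eta_k\ge\jp\xi^{-\ta}$. In all cases it is at least $\gamma\jp\xi^{2-\sigma}\ge4\gamma\jp\xi^{-\sigma}$.

(d) Let $\bar h=\max(\jp k,\jp{k'})$ and $r\le q$. Theorem \ref{thm:reg} and Lemma \ref{lem:FL} give
\[
\|\pa^rR^0_{kk'}\|^\gamma\le C\gamma\rho\,\bar h^{\,r+1-p},\qquad\|\pa^rG_k^{\pm1}\|^\gamma\le C\jp k^{(n+1)r+\tb+2}.
\]
By the Leibniz rule and the choice of $p$, we get $\|\pa^rR_{kk'}\|^\gamma\le C\gamma\rho\,\bar h^{-q}$. Hence $\|R_\xi\|^\gamma\le C\gamma\rho\jp\xi^{-q}$, and (d) follows because $q\ge s_1+d+3$. \qed

\section{KAM reducibility}\label{sec:kam}

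\begin{theorem}\label{thm:kam}
There is a compact set $\Oc_\eps\subset\Oc_2$ with $\meas(\Oc_2\setminus\Oc_\eps)\le C\gamma$ on which the following holds. There are a unitary family $\Phi_\infty(\vphi)$ and a Hermitian, block-diagonal, $\vphi$-independent operator $Y_\infty$ such that
\[
(\Phi_\infty)_*(D+R)=D+Y_\infty\,,\qquad\nm{\Phi_\infty^{\pm1}-\Id}_{s_0}\le C\rho\,,\qquad\nm{Y_\infty}_{s_0}\le C\gamma\rho\,.
\]
\end{theorem}

\subsection{The KAM step}
Let $\Oc\subset\Oc_2$ be compact. Let $Y$ be Hermitian, block-diagonal and independent of $\vphi$, and assume that on $\Oc$
\begin{equation}\label{Y}
\nm Y_{s_0}\le C_1\gamma\rho
\end{equation}
for a fixed constant $C_1$. Denote by $\zeta_{k,j}$ the eigenvalues of $D_k+Y_k$, and set
\[
\mathfrak d_\xi(\om)=\min_{j,j'}|\om\cdot l+\zeta_{k,j}-\zeta_{k',j'}|\,.
\]

\subsubsection{Control of the small divisors}

\begin{lemma}\label{lem:div}
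For every $\xi\in\mathcal T$,
\[
\meas\{\om\in\Oc:\ \mathfrak d_\xi(\om)<2\gamma\jp\xi^{-\sigma}\}\le C\gamma\jp\xi^{-d-3}.
\]
\end{lemma}

\begin{proof}
By symmetry assume $k\ge k'$. Proposition \ref{prop:rot}(b) and \eqref{Y} give, for every cluster,
\begin{equation}\label{zeta}
\Lip\zeta_{k,j}\le C\rho\jp k^{\tc},\qquad\operatorname{dist}(\zeta_{k,j},\spec D_k)\le\gamma\jp k^{-\tc^2\sigma}.
\end{equation}

\emph{Case 1: $|l|\ge\jp k^{\tc}$.} Then $\Lip(\zeta_{k,j}-\zeta_{k',j'})\le|l|/2$. By Lemma \ref{lem:meas}(i) the measure is at most $C\gamma\jp\xi^{2n-\sigma}$.

\emph{Case 2: $|l|<\jp k^{\tc}$ and $\jp k\le\jp{k'}^{\tc}$.} Then $\jp\xi\le\jp{k'}^{\tc^2}$. By \eqref{zeta}, $\zeta_{k,j}$ and $\zeta_{k',j'}$ are within $\gamma\jp\xi^{-\sigma}$ of eigenvalues of $D_k$ and $D_{k'}$. By Proposition \ref{prop:rot}(c) the set is empty.

\emph{Case 3: $|l|<\jp k^{\tc}$ and $\jp{k'}^{\tc}<\jp k$.} Now $k\ne k'$ and $\jp\xi\le\jp k^{\tc}$. So $\zeta_{k,j}$ is within $\gamma\jp\xi^{-\sigma}$ of some $\mu_{k,j''}-\om\cdot L_{k,j''}$. The set is therefore covered by the sets
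\[
\{\om\in\Oc:\ |\om\cdot l'+\mu_{k,j''}(\om)-\zeta_{k',j'}(\om)|\le3\gamma\jp\xi^{-\sigma}\}\,,\qquad|l'-l|\le\jp k^{n+1},
\]
of which there are at most $C\jp\xi^{2n+(n+1)d}$. If one of them is not empty, then $|l'|\ge c_1\jp k$ by Lemma \ref{lem:meas}(ii). The eigenvalue $\mu_{k,j''}$ is the one before rotation, so \eqref{bk} and \eqref{zeta} give
\[
\Lip(\mu_{k,j''}-\zeta_{k',j'})\le b_k+C\rho\jp{k'}^{\tc}\le C\rho\jp k\le|l'|/2\,.
\]
Each set thus has measure at most $C\gamma\jp\xi^{-\sigma}$.

Since $\sigma\ge2n+(n+1)d+d+3$, the lemma follows.
\end{proof}

\subsubsection{The homological equation and the new remainder}
Let $P(\vphi)$ be Hermitian on $\Oc$, and put $r_s=\gamma^{-1}\nm P_s$. Let $[P]$ be the part of $P$ carried by the triples $(0,k,k)$.

\begin{lemma}\label{lem:kamstep}
There is a constant $C_2$ with the following property. Let $N\ge2$ satisfy $C_2N^{\td}r_{s_0}\le1$. Suppose that, on a compact set $\Oc_+\subset\Oc$, we have $\mathfrak d_\xi\ge\gamma N^{-\sigma}$ for all $\xi\in\mathcal T$ with $\jp\xi\le N$. Then on $\Oc_+$ there is a Hermitian $X$ with $\nm X_{s_0}\le C_2N^{\td}r_{s_0}$ and
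\[
(e^{\ii X})_*(D+Y+P)=D+(Y+[P])+P^+.
\]
The quantities $r_s^+=\gamma^{-1}\nm{P^+}_s$ satisfy
\begin{equation}\label{newrem}
r^+_{s_0}\le N^{-\td-2}r_{s_1}+C_2N^{\td}r_{s_0}^2\,,\qquad r^+_{s_1}\le2r_{s_1}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $P^\flat$ be the part of $P$ carried by the $\xi\in\mathcal T$ with $\jp\xi\le N$. For these $\xi$ consider
\[
\mathcal L_\xi B=(\om\cdot l)B+(D_k+Y_k)B-B(D_{k'}+Y_{k'})\,.
\]
This map is self-adjoint for the Hilbert--Schmidt product, with eigenvalues $\om\cdot l+\zeta_{k,j}-\zeta_{k',j'}$. For the operator norm we therefore have $\|\mathcal L_\xi^{-1}\|\le C\gamma^{-1}N^{\sigma+n/2}$. Also $\Lip\mathcal L_\xi\le CN^{\tc}$. The resolvent identity gives $\|\mathcal L_\xi^{-1}\|^\gamma\le C\gamma^{-1}N^{\td}$.

Put $X_\xi=-\ii\mathcal L_\xi^{-1}P_\xi$ for these $\xi$, and $X_\xi=0$ otherwise. Then
\[
\ii[X,D+Y]-\dot X=-P^\flat,\qquad\nm X_s\le CN^{\td}r_s\quad(s=s_0,s_1).
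\]
The adjoint $X^*$ solves the same equation and has the same support, so $X=X^*$. By \eqref{conj},
\[
P^+=(P-[P]-P^\flat)+(\Ad_1P-P)-\int_0^1(\Ad_\theta P^\flat-P^\flat)\,d\theta\,.
\]
The first term is the part of $P$ carried by the $\xi\in\mathcal T$ with $\jp\xi>N$. By \eqref{lie} the other two have $s$-norm at most $C\gamma N^{\td}r_{s_0}r_s$. This proves \eqref{newrem}.
\end{proof}

\subsection{Iteration and convergence}

\begin{proof}[Proof of Theorem \ref{thm:kam}]
By Proposition \ref{prop:rot}(d), $e_0:=\gamma^{-1}\nm R_{s_1}\le C\rho$. Put $N_\nu=2^{\nu+1}$ for $\nu\ge-1$. Start from $\Oc^{(0)}=\Oc_2$, $Y^{(0)}=0$ and $P^{(0)}=R$. We construct $Y^{(\nu)}$ and $P^{(\nu)}$ on decreasing compact sets $\Oc^{(\nu)}$, with $Y^{(\nu+1)}=Y^{(\nu)}+[P^{(\nu)}]$ and
\begin{equation}\label{ind}
r^{(\nu)}_{s_0}\le2^{-(\td+1)\nu}e_0\,,\qquad r^{(\nu)}_{s_1}\le2^\nu e_0\,.
\end{equation}

Suppose this has been done up to step $\nu$. Then $\nm{Y^{(\nu)}}_{s_0}\le2\gamma e_0$, so \eqref{Y} holds with $C_1$ independent of $\nu$. Define
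\[
\Oc^{(\nu+1)}=\big\{\om\in\Oc^{(\nu)}:\ \mathfrak d^{(\nu)}_\xi\ge2\gamma\jp\xi^{-\sigma}\ \text{ for all }\xi\in\mathcal T\text{ with }N_{\nu-1}<\jp\xi\le N_\nu\big\}.
\]
Let $\xi\in\mathcal T$ be a triple treated at an earlier step $\nu'<\nu$. By Weyl's inequality and \eqref{ind},
\[
|\mathfrak d_\xi^{(\nu)}-\mathfrak d_\xi^{(\nu')}|\le4\gamma e_02^{-(\td+1)\nu'}\le\gamma N_{\nu'}^{-\sigma}\le\gamma\jp\xi^{-\sigma}.
\]
Hence $\mathfrak d^{(\nu)}_\xi\ge\gamma N_\nu^{-\sigma}$ on $\Oc^{(\nu+1)}$ for all $\xi\in\mathcal T$ with $\jp\xi\le N_\nu$.

Since $N_\nu^{\td}r^{(\nu)}_{s_0}\le2^{\td-\nu}e_0$, Lemma \ref{lem:kamstep} applies. It gives $X^{(\nu)}$ with $\nm{X^{(\nu)}}_{s_0}\le C2^{-\nu}e_0$, and
\[
r_{s_0}^{(\nu+1)}\le2^{-(\td+1)(\nu+1)}e_0\Big(\frac12+C_22^{2\td+1-\nu}e_0\Big),\qquad r_{s_1}^{(\nu+1)}\le2^{\nu+1}e_0\,.
\]
For $\eps$ small this is \eqref{ind} at step $\nu+1$.

Let $\Oc_\eps=\bigcap_\nu\Oc^{(\nu)}$. Each $\xi\in\mathcal T$ is treated at exactly one step. Lemma \ref{lem:div} therefore gives
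\[
\meas(\Oc_2\setminus\Oc_\eps)\le C\gamma\sum_\xi\jp\xi^{-d-3}\le C\gamma\,.
\]
Put $\Phi_\nu=e^{\ii X^{(\nu-1)}}\cdots e^{\ii X^{(0)}}$. By \eqref{tame}, the sequences $\Phi_\nu^{\pm1}-\Id$ and $Y^{(\nu)}$ converge in $\nm\cdot_{s_0}$ on $\Oc_\eps$, and their limits obey the stated bounds. By \eqref{act} we can pass to the limit in
\[
\ii\dot\Phi_\nu=(D+Y^{(\nu)}+P^{(\nu)})\Phi_\nu-\Phi_\nu(D+R)\,,
\]
as an identity in $\mathcal L(H^s,H^{s-2})$ for $|s|\le s_*$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The set $\Oc_\eps$ satisfies $\meas(\Omega\setminus\Oc_\eps)\le C\gamma=C\eps^\alpha$. For $\om\in\Oc_\eps$ put
\[
\Psi=\Phi_\infty G\,\Phi\,,\qquad Z=D+Y_\infty-\Delta\,.
\]
The operator $Z$ is block-diagonal. Its bounds follow from Proposition \ref{prop:rot}(b) and Theorem \ref{thm:kam}; recall that $\gamma\rho=\eps$ on the sphere.

The map $G$ is an isometry of every $H^s$. So the bounds on $\Psi^{\pm1}$ follow from \eqref{Phi}, Proposition \ref{prop:rot}(a), Theorem \ref{thm:kam} and \eqref{act}.

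Each factor of $\Psi$, and its inverse, is uniformly bounded on $H^s$ and continuous in $\vphi$ on a dense subspace. It is therefore strongly continuous. It is also strongly differentiable along $\om t$ as a map $H^s\to H^{s-1}$. Composing the three conjugations gives
\[
\ii\dot\Psi=(\Delta+Z)\Psi-\Psi(\Delta+\eps W)\qquad\text{in }\mathcal L(H^s,H^{s-2})\,,
\]
which is the asserted equivalence of the two equations. \qed

\begin{proof}[Proof of Corollary \ref{coro}]
We have $u(t)=\Psi(\om t)^{-1}e^{-\ii t(\Delta+Z)}\Psi(0)u(0)$. The middle factor is an isometry of $H^s$, which gives the estimate. Its orbits are uniform limits of trigonometric polynomials in $t$. Since $\Psi^{-1}$ is bounded and strongly continuous on $\T^d$, the function $u$ is almost periodic.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The notation of this section is independent of \eqref{const}. On $\mathbb S^n\subset\R^{n+1}$, the space $E_k$ consists of the spherical harmonics of degree $k$. We have $\Delta_k=\Lambda_k:=k(k+n-1)$ and $\lambda_k=k+(n-1)/2\ge k$.

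Let $\mathsf J_3=-\ii(x_1\pa_{x_2}-x_2\pa_{x_1})$, and define $\mathsf J_1,\mathsf J_2$ by cyclic permutation of $x_1,x_2,x_3$. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. Rotations of $(x_1,x_2,x_3)$ give unitary representations $\pi_k$ of $SU(2)$ on $E_k$, with
\[
\pi_k(e^{-\ii v\cdot\sigma/2})=e^{-\ii v\cdot\mathsf J},\qquad\|\pi_k(g)-\pi_k(g')\|\le Ck\|g-g'\|\,.
\]
The function $(x_1+\ii x_2)^k$ generates a representation of spin $k$. So for $k\ge1$ both $0$ and $1$ are eigenvalues of $\mathsf J_3$ on $E_k$.

\subsection{The perturbation}
Choose $\chi\in C_c^\infty((1,6))$ equal to $1$ on $[2,5]$. Choose $\vartheta\in C^\infty(\R)$ equal to $0$, $\pi$ and $2\pi$ on neighbourhoods of $(-\infty,2]$, $[3,4]$ and $[5,\infty)$, respectively. With $\chi$ and $\vartheta$ evaluated at $\vphi_1$, set
\[
v(\vphi_1,\vphi_2)=\begin{cases}\chi\,(\sin\vartheta\cos\vphi_2,\ \sin\vartheta\sin\vphi_2,\ \cos\vartheta),&0\le\vphi_1\le7/2,\\ \chi\,(\sin\vartheta,\ 0,\ \cos\vartheta),&7/2\le\vphi_1\le2\pi.\end{cases}
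\]
This is a smooth field on $\T^2$, and it vanishes for $0\le\vphi_1\le1$. Put $t_*=2\pi/\om_1$. The next lemma is proved in Appendix \ref{app:ad}.

\begin{lemma}\label{lem:ad}
Let $g(y)\in SU(2)$ be the propagator from time $0$ to time $t_*$ of the Hamiltonian $\frac\kappa2\,v(\om_1t,y+\om_2t)\cdot\sigma$. For each $m\in\N$ there is $C_m$ with the following property. For all $\kappa\ge1$ and $\om\in\Omega$ there is $c\in\R$ such that
\[
\|g(y)-e^{\ii(y+c)\sigma_3}\|\le C_m\kappa^{-m}\qquad\forall y\in\R\,.
\]
\end{lemma}

For $j\ge2$ fix an integer $m_j$ with $(\delta-1)m_j\ge2j^2+j+1$. Put $k_1'=1$, and choose integers $k_j$ successively so that
\begin{equation}\label{kj}
k_j>k'_{j-1}\,,\qquad k_j^{\delta-1}\ge j\,,\qquad k_j\ge j^{m_j+3}C_{m_j}\,,\qquad\text{where }k_j':=k_j^j.
\end{equation}
Put $q_j=(k_j')^{-j}$. Take unit vectors $e_j\in E_{k_j}$ and $f_j\in E_{k_j'}$ with $\mathsf J_3e_j=0$ and $\mathsf J_3f_j=f_j$.

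Let $w\in C_c^\infty((0,1))$ be nonnegative with integral $1$. Let $w_j(\vphi_1)=(k_j')^3w((k_j')^3\vphi_1)$, extended periodically. Define
\[
W(\vphi)=K^{\delta-1}\,v(\vphi_1,\vphi_2)\cdot\mathsf J+\sum_{j\ge2}q_jw_j(\vphi_1)\big((\cdot,e_j)f_j+(\cdot,f_j)e_j\big).
\]
The first term is classical of order $\delta$ and commutes with $K$. If $R_j$ denotes the $j$-th summand, then $\|K^a(\pa^rR_j)K^a\|\le C_{a,r}(k_j')^{2a+3r+3-j}$. So the series is smooth in $\vphi$ with values in the smoothing operators.

It follows that $W\in C^\infty(\T^d;\A_\delta)$ is symmetric, and that the propagator $U(t)$ of \eqref{LS} is bounded on each $H^s$, locally uniformly in $t$. The mutually orthogonal spaces $V_j=E_{k_j}\oplus E_{k_j'}$ are invariant.

\subsection{The return map}
Fix $\eps>0$ and $\om\in\Omega$, and let $j\ge1/\eps$ be large. Let $\mathcal U(y)$ be the propagator on $V_j$, from time $0$ to time $t_*$, of $\Delta+\eps W(\om_1t,y+\om_2t)$.

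While $0\le\om_1t\le1$, the plane $\operatorname{span}(e_j,f_j)$ is invariant. In this plane the Hamiltonian is
\[
\operatorname{diag}(\Lambda_{k_j},\Lambda_{k_j'})+\eps q_jw_j(\om_1t)\sigma_1\,.
\]
Its propagator $P\in U(2)$ over this time interval does not depend on $y$. The Dyson series in the interaction picture gives
\[
|P_{12}|=\frac{\eps q_j}{\om_1}\Big|\int w(x)\exp\Big(\ii\frac{(\Lambda_{k_j'}-\Lambda_{k_j})x}{\om_1(k_j')^3}\Big)dx\Big|+O\big((\eps q_j)^2\big)=\frac{\eps q_j}{\om_1}(1+o(1))\,.
\]
Hence, for $j$ large,
\begin{equation}\label{P}
\eps q_j/2\le|P_{12}|\le1/3\,.
\end{equation}

While $1\le\om_1t\le2\pi$, all the $w_j$ vanish. On each $E_k$ the propagator is then a phase, independent of $y$, times $\pi_k(g(y))$, with $\kappa=\eps\lambda_k^{\delta-1}$. Now $\pi_k(e^{\ii(y+c)\sigma_3})=e^{2\ii(y+c)\mathsf J_3}$. So there are real constants $c_1,c_2$ such that the matrix
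\begin{equation}\label{model}
A(y)=\begin{pmatrix}e^{\ii c_1}&0\\0&e^{\ii c_2}e^{2\ii y}\end{pmatrix}P\,,
\end{equation}
written in the basis $(e_j,f_j)$, approximates $\mathcal U(y)$. Precisely, Lemma \ref{lem:ad} and \eqref{kj} give, for unit vectors $u\in\operatorname{span}(e_j,f_j)$,
\begin{equation}\label{err}
\|\mathcal U(y)u-A(y)u\|\le Ck_j'\,C_{m_j}\big(k_j^{\delta-1}/j\big)^{-m_j}\le Cj^{-3}q_j^2\,.
\end{equation}
Put $\theta=2\pi\om_2/\om_1$ and $A_N(y)=A(y+(N-1)\theta)\cdots A(y)$. Define $\mathcal U_N(y)$ in the same way.

\begin{lemma}\label{lem:poly}
Let $A$ be given by \eqref{model}, with $P\in U(2)$ and $0<|P_{12}|\le1/3$. There are $y\in\R$ and $N\le N_*:=\lceil2|P_{12}|^{-2}\rceil$ such that $|A_N(y)_{21}|\ge\sqrt3/2$.
\end{lemma}

\begin{proof}
The entries $a_N,b_N$ of the first column of $A_N$ are polynomials in $z=e^{2\ii y}$. They satisfy $a_0=1$, $b_0=0$ and
\[
a_{N+1}=e^{\ii c_1}(P_{11}a_N+P_{12}b_N)\,,\qquad b_{N+1}=e^{\ii(c_2+2N\theta)}z\,(P_{21}a_N+P_{22}b_N)\,.
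\]
Thus $b_N(0)=0$ and $|a_N(0)|=|P_{11}|^N$. On the unit circle $|a_N|^2+|b_N|^2=1$.

Suppose that $|a_N|>1/2$ on the circle for all $N\le N_*$. Then $|P_{12}b_N|\le1/3<|P_{11}a_N|$ there. By Rouch\'e's theorem and induction, $a_{N_*}$ has no zero in the closed unit disc. The minimum modulus principle gives $|a_{N_*}(0)|>1/2$. But
\[
|a_{N_*}(0)|=(1-|P_{12}|^2)^{N_*/2}\le e^{-1},
\]
a contradiction.
\end{proof}

\subsection{Growth of the Sobolev norms}
By \eqref{P} we have $N_*\le9j^2q_j^{-2}$. The maps are unitary and $A(y)$ preserves $\operatorname{span}(e_j,f_j)$. So \eqref{err} gives
\[
\|\mathcal U_N(y)e_j-A_N(y)e_j\|\le C/j\qquad\text{for }N\le N_*\,.
\]
Let $\Pi$ and $\Pi'$ be the orthogonal projections of $V_j$ onto $E_{k_j}$ and $E_{k_j'}$. For $j$ large, Lemma \ref{lem:poly} provides $N$ and $y$ with $\|\Pi'\mathcal U_N(y)\Pi\|>3/4$.

This inequality holds on an open set of $y$. If $\om_2/\om_1\notin\mathbb Q$, it therefore holds at $y=N_0\theta$ for some $N_0\in\N$. On $V_j$ we have
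\[
\mathcal U_N(N_0\theta)=U(t'')U(t')^{-1},\qquad t'=N_0t_*\,,\quad t''=(N_0+N)t_*\,.
\]
Consequently, with norms taken on $V_j$,
\[
3/4<\big\|[U(t'')U(t')^{-1},\Pi]\big\|\le\|[U(t''),\Pi]\|+\|[U(t'),\Pi]\|\,.
\]

For a unitary $U$ on the finite-dimensional space $V_j$, both $\|\Pi'U\Pi\|^2$ and $\|\Pi U\Pi'\|^2$ equal $1-\varsigma^2$, where $\varsigma$ is the least singular value of $\Pi U\Pi$ on $E_{k_j}$. Hence $\|[U,\Pi]\|=\|\Pi'U\Pi\|$. So for every $j\ge j_0(\eps,\om)$ there are $t_j\ge0$ and a unit vector $u_j\in E_{k_j}$ with
\[
\|\Pi'U(t_j)u_j\|_{L^2}\ge3/8\,.
\]
The function $u(0)=\sum_{j\ge j_0}k_j^{-\sqrt j}u_j$ is smooth. Since the $V_j$ are orthogonal and invariant, for every $s>0$ we get
\[
\|U(t_j)u(0)\|_{H^s}\ge\tfrac38\,k_j^{\,js-\sqrt j}\longrightarrow+\infty\,.
\]
This proves Theorem \ref{thm:sharp}. \qed

\appendix
\section{Technical lemmata}

\subsection{Flows of pseudo-differential operators}

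\begin{lemma}\label{lem:flow}
Let $0<\delta<1$, $m\le\delta$ and $0<x\le1$. Let $X=S+T$ with symmetric $S\in\A_{m-1}(x)$ and $T\in\A_m(x)$, where $T$ is block-diagonal. Then, uniformly in $|\theta|\le1$:
\begin{itemize}
\item[(i)] $\|e^{\ii\theta X}\|_{s\to s}\le1+C_sx$ and $\|e^{\ii\theta X}-\Id\|_{s\to s-\delta}\le C_sx$;
\item[(ii)] if $R\in\Rc_p(e)$, then $\Ad_\theta R\in\Rc_p(e)$;
\item[(iii)] if $B\in\A_{m'}(e)$, then $\Ad_\theta B-B\in\A_{m+m'-1}(e)+\Rc_p(e)$, and the first summand is polynomial in $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $e^{\ii\theta T}$ is an isometry of $H^s$, and $\|S\|_{s\to s}\le C_sx$. The Dyson series gives the first bound. The second follows from $e^{\ii\theta X}-\Id=\ii\int_0^\theta e^{\ii\theta'X}X\,d\theta'$.

(ii) For two values $X,X'$ of the family we have
\[
e^{\ii\theta X}-e^{\ii\theta X'}=\ii\int_0^\theta e^{\ii(\theta-\theta')X}(X-X')e^{\ii\theta'X'}d\theta'.
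\]
So each derivative in $\vphi$, and a difference quotient in $\om$, costs at most one space derivative. That is, $\pa^re^{\ii\theta X}$ is bounded in $\mathcal L(H^s,H^{s-r})$, and its Lipschitz constant in $\mathcal L(H^s,H^{s-r-1})$ is at most $C/\gamma$.

Expand $\pa^r\Ad_\theta R$ by the Leibniz rule. A derivative falling on an exponential replaces a derivative of $R$ by a power of $K$, so $a+b+r$ does not increase. A difference quotient falling on an exponential increases it by one, which the definition of $\Rc_p$ allows.

(iii) Write $\mathrm{ad}=\ii[X,\cdot]$. Then $\mathrm{ad}^jB\in\A_{m'-j(1-m)}(e)$. Choose $j\geq1$ such that this order is at most $-p$. In Taylor's formula
\[
\Ad_\theta B=\sum_{r<j}\frac{\theta^r}{r!}\mathrm{ad}^rB+\int_0^\theta\frac{(\theta-\theta')^{j-1}}{(j-1)!}\Ad_{\theta'}(\mathrm{ad}^jB)\,d\theta',
\]
the integral belongs to $\Rc_p(e)$ by (ii).
\end{proof}

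\subsection{Proof of Lemma \ref{lem:ad}}\label{app:ad}
The argument is the usual adiabatic expansion to all orders (see \cite{Ne}). Write $g(y)=g_2g_1(y)$, where $g_1$ and $g_2$ are the propagators over $0\le\om_1t\le7/2$ and $7/2\le\om_1t\le2\pi$. The matrix $g_2$ does not depend on $y$. By rotational symmetry,
\[
g_1(y)=e^{-\ii y\sigma_3/2}g_1(0)e^{\ii y\sigma_3/2}.
\]
We claim that $g_1(0)$ and $g_2$ are within $O(\kappa^{-m})$ of antidiagonal matrices $h_1,h_2\in SU(2)$. The lemma follows from this, because $h_2h_1$ is diagonal and
\[
h_2e^{-\ii y\sigma_3/2}h_1e^{\ii y\sigma_3/2}=h_2h_1e^{\ii y\sigma_3}.
\]

Consider $g_1(0)$. The Hamiltonian is diagonal except on $I=\{2\le\om_1t\le3\}$. On $I$ it equals $\frac\kappa2V\sigma_3V^{-1}$, where
\[
V(t)=e^{-\ii\om_2t\sigma_3/2}e^{-\ii\vartheta(\om_1t)\sigma_2/2}.
\]
The matrix $V$ is diagonal at the left end of $I$ and antidiagonal at the right end. In the frame $V$ the Hamiltonian becomes $\frac\kappa2\sigma_3+B(t)$, with $B=-\ii V^{-1}V'$. This matrix is bounded in every $C^r$, and its off-diagonal part $B^{\rm off}$ is supported in the interior of $I$.

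Suppose that $B^{\rm off}=O(\kappa^{-j})$ in every $C^r$. Let $X$ be the off-diagonal Hermitian solution of $\ii[X,\frac\kappa2\sigma_3]=-B^{\rm off}$. Then $X=O(\kappa^{-j-1})$ has the same support as $B^{\rm off}$. By \eqref{conj}, conjugation by $e^{\ii X}$ yields a traceless Hamiltonian of the same form with $B^{\rm off}=O(\kappa^{-j-1})$. It leaves the propagator over $I$ unchanged, since $X$ vanishes at both ends.

After $m$ steps, Duhamel's formula shows that this propagator is within $O(\kappa^{-m})$ of a diagonal element of $SU(2)$. Returning to the original frame proves the claim for $g_1(0)$. For $g_2$ one argues in the same way on $\{4\le\om_1t\le5\}$, with $V=e^{-\ii\vartheta\sigma_2/2}$. All constants are uniform in $\om\in\Omega$. \qed

\end{document}
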